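\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}
\title{Friedel Oscillations in the Barrier Billiard Far Below the Thouless Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near the wall of a billiard, the random plane wave model predicts a mean intensity proportional to $1\mp{\rm J}_0(2k\xi)$, where $\xi$ is the distance from the wall. In pseudo-integrable systems this law has been justified for averages over a Thouless energy, which is of order $E^{1/2}$ at energy $E=k^2$. It is proved here that the symmetric states of the barrier billiard obey it in almost all windows of width $E^{1/5}(\ln E)^5$. The result holds for every aspect ratio and barrier length, at Dirichlet and Neumann segments, with no ensemble average or random phase assumption. In the same windows the levels follow Weyl's law and the momenta are isotropic.
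\end{abstract}

\maketitle

A hard wall imprints oscillations on the density of a Fermi gas. They are named after Friedel~\cite{Friedel}, can be imaged at surface steps~\cite{Crommie}, and govern residual interaction effects in ballistic quantum dots~\cite{Tomsovic}. In billiards they are described by random superpositions of plane waves adapted to the boundary~\cite{Berry}. B\"acker {\it et al.}~\cite{Baecker} measured them in microwave cavities and found that this model also works for the pseudo-integrable barrier billiard, provided the intensities are averaged over at least a Thouless energy. Such an average involves only short orbits and is insensitive to the dynamics. For ergodic billiards, the boundary values of almost all individual states are known to equidistribute~\cite{Gerard,Hassell}. For rational polygons, almost all states equidistribute in position~\cite{Marklof,Hippi}. The Friedel profile, however, depends on the distribution of momenta, and numerically this is far from uniform for single states of the barrier billiard~\cite{Schmit}.

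The question addressed here is how little averaging restores the plane wave law. At wave number $k$ the Thouless window contains of order $k$ levels. We show that $k^{2/5}(\ln k)^5$ levels suffice. Non-periodicity arguments of the standard type~\cite{Safarov} shorten the window only by an arbitrary constant factor. For shorter windows, the published results known to us on this billiard rest on numerics, the diagonal approximation~\cite{Wiersig}, or the replacement of dynamical phases by random ones~\cite{Bogomolny21}.

The symmetric states are those of half the billiard. After a change of scale this is $\Omega=(0,a)\times(0,\pi)$, with area $\mathcal A=\pi a$. The Neumann condition holds on the opening $x=a$, $h<y<\pi$. The Dirichlet condition holds on the rest of the boundary, including the barrier $x=a$, $y<h$. The numbers $a>0$ and $0<h<\pi$ are arbitrary and fixed. Let $H=-\Delta$, and let $\psi_\nu$ be any orthonormal eigenbasis, with energies $E_\nu=k_\nu^2$. Consider a closed boundary segment containing neither a corner nor the tip of the barrier. Let $s$ be the coordinate along it, $\xi$ the distance from it, and $\chi(s)$ a smooth real function supported in it with $\int\chi^2ds=1$. Uniformly near the segment,
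\be
\sum_{k_\nu\le k}|\psi_\nu(\xi,s)|^2=\frac{k^2}{4\pi}\left[1\mp\frac{{\rm J}_1(2k\xi)}{k\xi}\right]+O(k)\,,
\label{hoer}
\ee
with the upper sign for Dirichlet and the lower for Neumann conditions~\cite{Hoermander}. This is the formula tested in~\cite{Baecker}. It uses only the short-time wave kernel, given here by the method of images. Its remainder is as large as the contribution of a whole Thouless window.

For the window $I(k)=[k^2,k^2+W)$, let $N(k)$ be the number of levels it contains, and define the intensity at distance $\xi_0$ by
\be
F(k)=\frac{4\pi}{W}\sum_{E_\nu\in I(k)}\int\chi(s)^2\,|\psi_\nu(\xi_0,s)|^2\,ds\,.
\ee
An overline denotes the mean over $K\le k\le2K$. The main result is the following. {\it Let $K\to\infty$, with $0\le\xi_0=O(1/K)$ and}
\be
K^{2/5}(\ln K)^5\le W=o(K)\,.
\label{range}
\ee
{\it Then, for every $a$, $h$ and $\chi$,}
\be
\overline{\big|F(k)-[1\mp{\rm J}_0(2k\xi_0)]\big|}\to0\,,\qquad
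\overline{\left|\frac{4\pi N(k)}{\mathcal AW}-1\right|}\to0\,.
\label{main}
\ee
Thus, outside a vanishing fraction of the windows, the average of the measured intensity over the states of one window is $[1\mp{\rm J}_0(2k\xi_0)]/\mathcal A+o(1)$. For orientation, a window of width $W$ probes paths of length $k/W$. Their Fresnel zones have area $(k/W)^{3/2}k^{-1/2}$, and typically contain the tip once $W<k^{2/3}$. The range (\ref{range}) therefore extends well into the regime of multiple diffraction.

The proof has six steps. The first three count the eigenphases of a small transfer matrix. The fourth turns its eigenvectors into almost all the states of a window, and the last two compute their intensity. Transfer operators go back to~\cite{Transfer}, and Bogomolny found an exact one for this billiard~\cite{Bogomolny21}. Ours acts in the perpendicular direction and resembles the rotor with a step kick~\cite{Garcia}. The orthogonality used in the second step is akin to velocity averaging~\cite{Golse} and to C\'ordoba's argument~\cite{Cordoba}. The comparison of different arcs in the third step recalls the Bombieri--Iwaniec method~\cite{Bombieri}.

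We write $\Lambda=\ln K$ and fix a small $\kappa>0$. Constants $c,C$ may depend on $a,h,\chi,\kappa$. The scales used below are
\be
\delta=K^{-3/5}\Lambda^4,\qquad w\asymp K^{3/5}\Lambda^2,\qquad \eta=w/K\,,
\ee
where $w$ is a power of two. They satisfy
\be
w\delta\asymp\Lambda^6,\qquad \eta^{3/2}\asymp\delta/\Lambda,\qquad K\delta\le W/\Lambda\,.
\label{scales}
\ee

The first step describes the barrier. The functions $\sin ny$ are called channels, and a block $B$ is a set of $|B|\le w$ consecutive channels. Multiplication of Fourier series by the indicator of $(-h,h)$ is the projection with matrix
\be
T_{nn'}=\frac{\sin[(n-n')h]}{\pi(n-n')}\,,\qquad n,n'\in\mathbb Z\,.
\ee
Its restriction $T_B$ to a block is Slepian's prolate matrix. The following estimates are known in sharper form~\cite{Slepian}. Call a matrix negligible if it is the sum of one of rank $O(\Lambda^2)$ and one of norm $O(K^{-200})$. The part $X$ of $T$ that maps $B$ to its complement is negligible. To see this, cut $B$ into $O(\Lambda)$ intervals, each with diameter at most its distance from the complement. For $n'$ in one of them, expand $1/(n-n')$ about the midpoint. The series is geometric with ratio at most $1/3$, so $O(\Lambda)$ terms suffice. Each term has rank at most two after multiplication by the sine.

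Since $T_B-T_B^2=X^\dagger X$, all but $O(\Lambda^2)$ eigenvalues of $T_B$ lie within $O(K^{-200})$ of $0$ or $1$. The remaining eigenvectors span what we call the transition space. The involution $\sigma_B={\rm sgn}(2T_B-1)$, with ${\rm sgn}\,0=1$, differs negligibly from $2T_B-1$ and depends only on $|B|$. Hence, if $B$ is cut into two blocks $B'$ and $B''$, then $\sigma_B-\sigma_{B'}\oplus\sigma_{B''}$ is negligible. The transfer matrix of a block is the unitary matrix
\be
U_B(k)=e^{iaP}\sigma_Be^{iaP},\qquad P={\rm diag}(p_n)_{n\in B},\qquad p_n=\sqrt{k^2-n^2}\,.
\ee

The second step bounds the fluctuations of its eigenphases. Let $\mathcal N_B(\phi,\tau;k)$ count those in the arc $[\phi,\phi+\tau)$, where $1/K\le\tau\le1$, and put $D_B=\mathcal N_B-\tau|B|/2\pi$. We use the norm
\be
\|D\|^2=\int\frac{dk}{K}\int_0^{2\pi}\frac{d\phi}{2\pi}\,D^2\,.
\ee
Here $k$ runs over any interval in $[K/2,3K]$ on which all channels considered satisfy $\kappa/4\le n/k\le1-\kappa/4$. Three estimates are needed.

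One concerns the correlation of two blocks. If $B$ lies to the right of $B'$ at distance $d\ge1$, then
\be
|\langle D_B,D_{B'}\rangle|\le C\tau^2|B||B'|\,\Lambda/d\,.
\label{cov}
\ee
Indeed, Fourier expansion in $\phi$ gives
\be
\langle D_B,D_{B'}\rangle=2\,{\rm Re}\sum_{m\ge1}|b_m|^2\int\frac{dk}{K}\,\Tr U_B^m\,\Tr U_{B'}^{-m}\,,
\ee
with $|b_m|\le\min(\tau,2/m)$. The integrand is analytic in $k$. For $0\le{\rm Im}\,k\le K$ one has $\partial_n{\rm Im}\,p_n=n\,{\rm Im}\,p_n/|p_n|^2\ge0$. It follows that ${\rm Im}\,p_n\ge{\rm Im}\,k$, and then that $\partial_n{\rm Im}\,p_n\ge c\,{\rm Im}\,k/K$ on and between the blocks. Bounding the traces by operator norms shows that the integrand has modulus at most $|B||B'|\exp(-cmd\,{\rm Im}\,k/K)$. Replace the integration interval by the other three sides of a rectangle of height $K$. The integral is then at most $C|B||B'|/(md)$, and summation over $m$ gives Eq.~(\ref{cov}).

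The next concerns the joining of adjacent blocks:
\be
\|D_{B'\cup B''}-D_{B'}-D_{B''}\|\le C\Lambda^2\,.
\label{join}
\ee
The eigenvalues of a unitary $U$ within distance $r$ of a point $z$ correspond to the singular values of $U-z$ not exceeding $r$. By the min-max principle, a perturbation of rank $R$ changes their number by at most $R$. A perturbation of norm $\varepsilon$ can be compensated by changing $r$ by $\varepsilon$. Since $U_{B'\cup B''}-U_{B'}\oplus U_{B''}$ is negligible, the two counts differ by $O(\Lambda^2)$, unless an endpoint of the arc is within $O(K^{-200})$ of an eigenphase. These values of $\phi$ have measure $O(K^{-199})$, and the difference never exceeds $w$. This proves Eq.~(\ref{join}).

The last follows from positivity. The count in an arc is the sum of the nonnegative counts in its halves, so $2\|\mathcal N_B(\tau/2)\|^2\le\|\mathcal N_B(\tau)\|^2$. As $D_B$ has zero mean in $\phi$,
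\be
2\|D_B(\tau/2)\|^2\le\|D_B(\tau)\|^2+C\tau^2|B|^2\,.
\label{halve}
\ee

Now let $|B|=w$ and $\delta/2\le\tau\le\delta$. Divide $B$ into $M\asymp\Lambda^3$ equal blocks, with $M$ a power of two. Choose $q=O(\Lambda)$ with $1/2<2^q\tau\le1$. For $0\le i\le q$, let $S_i$ be the largest value of $\|D\|$ for sub-blocks of length $2^{i-q}w/M$ and arcs of length $2^{q-i}\tau$. The product of these two lengths is of order $\Lambda^3$ for every $i$. In particular the block lengths are integers, and trivially $S_0=O(\Lambda^3)$. Halving the arc and joining two neighboring blocks gives, by Eqs.~(\ref{cov}), (\ref{join}) and (\ref{halve}),
\be
S_{i+1}\le\big(S_i^2+C\Lambda^7\big)^{1/2}+C\Lambda^2\,.
\ee
By induction, $S_q\le(S_0^2+Cq\Lambda^7)^{1/2}+Cq\Lambda^2=O(\Lambda^4)$. Finally, join the $M$ blocks without changing the arc. The errors (\ref{join}) add up to $O(M\Lambda^2)$, and the correlations (\ref{cov}) to $O(\Lambda^7M\ln M)$. Therefore
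\be
\|D_B\|\le C\big(M\Lambda^8+\Lambda^7M\ln M\big)^{1/2}+CM\Lambda^2\le Cw\delta\,\Lambda^{-1/2}\,.
\label{var}
\ee

The third step removes the average over $\phi$. This is essential, because the billiard only sees eigenphases near zero. Let $B(n)=\{n,\dots,n+w-1\}$, and let $\mathcal R$ be the set of pairs with $K\le k\le2K$ and $\kappa\le n/k\le1-\kappa$. For a fixed $\phi_0$ define the deficit
\be
Y(k,n)=\max\big\{0,\;w\delta/2\pi-\mathcal N_{B(n)}(\phi_0,\delta;k)\big\}\,.
\ee
We claim that, uniformly in $\phi_0$,
\be
\frac1{K^2}\sum_n\int_{\mathcal R}Y(k,n)\,dk\le Cw\delta\,\Lambda^{-1/2}\,.
\label{deficit}
\ee
The idea is that the same transfer matrix recurs, up to a phase factor, at other energies and in other blocks.

Take $(k,n)$ in the larger set $K/2\le k\le3K$, $\kappa/2\le n/k\le1-\kappa/2$. Put $Q=\lceil\eta^{-1/2}\rceil$. For an integer $0\le j<Q$ and a real $0\le z\le1/Q$, define
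\be
n'=n+j,\qquad k'=\lambda k+z,\qquad\lambda=1+j/n\,.
\label{shift}
\ee
The function $\Phi(k,n)=2a\sqrt{k^2-n^2}$ is homogeneous of degree one, with second derivatives $O(1/K)$. For $0\le r\le w$ this implies
\be
\partial_n\Phi(k',n'+r)=\partial_n\Phi(k,n+r/\lambda)+O(z/K)
=\partial_n\Phi(k,n+r)+O(Qw/K^2+z/K)\,.
\ee
Integration over $r$ shows that $\Phi(k',n'+r)-\Phi(k,n+r)$ equals $\alpha=\Phi(k',n')-\Phi(k,n)$ up to an error $O(Q\eta^2+\eta/Q)=O(\eta^{3/2})$. Both blocks have the same $\sigma$, so in operator norm
\be
U_{B(n')}(k')=e^{i\alpha}U_{B(n)}(k)+O(\eta^{3/2})\,.
\ee
With $\varepsilon=C\eta^{3/2}=O(\delta/\Lambda)$, the min-max principle gives
\be
Y(k',n')\le\big|D_{B(n)}(\phi_0-\alpha+\varepsilon,\,\delta-2\varepsilon;\,k)\big|+\varepsilon w\,.
\label{compare}
\ee

Let $j$ and $z$ be uniformly distributed, and let $\rho$ be the resulting density of $\alpha$ modulo $2\pi$. At $z=0$, homogeneity gives $\alpha=j\omega$ with $\omega=\Phi(k,n)/n$. Moreover $2a\le\partial_z\alpha\le C$. Each $j$ thus contributes a bounded density on an interval of length at most $C/Q$ starting at $j\omega$, whence
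\be
\int_0^{2\pi}\rho^2\,d\alpha\le\frac CQ\,\#\big\{(j,j'):{\rm dist}\big((j-j')\omega,2\pi\mathbb Z\big)\le C/Q\big\}\,.
\ee
At fixed $n$, the quantity $\omega$ is bounded and $\partial_k\omega\ge c/K$. A pair $j\ne j'$ is therefore counted only on a set of $k$ of measure $O(K/Q)$. It follows that $K^{-1}\int dk\int\rho^2d\alpha\le C$. Average Eq.~(\ref{compare}) over $j$, $z$ and $k$. By the Cauchy--Schwarz inequality and Eq.~(\ref{var}), the result is $O(w\delta\Lambda^{-1/2})$. Now sum over $n$. For each $j$ and $z$, the map (\ref{shift}) is injective, has $dk'/dk=1+o(1)$, and its image contains $\mathcal R$. This proves Eq.~(\ref{deficit}).

The fourth step returns to the billiard. Fix $(k,n_0)\in\mathcal R$, and write $B=B(n_0)$ and $p=p_{n_0}$. To the arc $[-(i+1)\delta,-i\delta)$ assign the energy $\mathcal E_i=k^2+ip\delta/a$. Keep the arcs for which $\mathcal E_i$ lies in $I(k)$, at least $\kappa W$ from its ends. There are $(1-2\kappa+o(1))aW/(p\delta)$ of them. They are disjoint on the circle because $W=o(K)$. Let $c_l$ be orthonormal eigenvectors of $U_B(k)$ belonging to these arcs, with eigenphases $-2at_l$, so that $t_l=O(W/K)$. For a coefficient vector $\gamma$, set
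\be
f(x)=\sum_l\gamma_l\sin[(P+t_l)x]\,c_l\,,\qquad
v(x,y)=\frac2{\sqrt{\mathcal A}}\sum_{n\in B}f_n(x)\sin ny\,.
\ee
With $G(x)=\sum_l\gamma_le^{it_lx}c_l$ one has $2if=e^{iPx}G(x)-e^{-iPx}G(-x)$, where $|G|=|\gamma|$ and $|G'|\le C|\gamma|$. Integrating the cross term by parts yields
\be
\|v\|^2=|\gamma|^2\,[1+O(1/K)]\,.
\label{gram}
\ee
Suppose from now on that $|\gamma|=1$ and that $\gamma$ is supported in the $i$th arc. The operator $-\Delta-\mathcal E_i$ multiplies the term $(n,l)$ by
\be
2(p_n-p)t_l+2p\,(t_l-i\delta/2a)+t_l^2\,.
\ee
Each summand is a function of $n$ times a function of $l$. Hence, by Eq.~(\ref{scales}),
\be
\|(-\Delta-\mathcal E_i)v\|\le C(\eta W+K\delta+W^2/K^2)=o(W)\,.
\label{quasi}
\ee

The function $v$ vanishes on the three outer walls, so only the side $x=a$ needs attention. The eigenvalue equation says that $\sigma_B$ exchanges the two vectors $e^{\pm i(P+t_l)a}c_l$. Consequently $\sigma_Bf(a)=-f(a)$. Also $f'(a)=Pg_0+g_1$, where
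\be
g_r=\sum_l\gamma_l\,t_l^{\,r}\cos[(P+t_l)a]\,c_l\,,\qquad\sigma_Bg_r=g_r\,,\qquad r=0,1\,.
\ee
Require $f(a)$, $g_0$ and $g_1$ to be orthogonal to the transition space. This imposes $O(\Lambda^2)$ linear conditions per arc. The sine sum with coefficients $f(a)$ then has $L^2$ norm $O(K^{-100})$ on the barrier. Those with coefficients $g_0$ and $g_1$ are equally small on the opening. The interpolation inequality $\|u\|_{H^d}^2\le C\|u\|_{L^2}\|u\|_{H^{2d}}$ bounds their Sobolev norms of order $d$ on these intervals by $O(K^{d-50})$.

To deal with the factor $P$, expand $p_n$ to order $20$ in $(n^2-n_0^2)/p^2=O(\eta)$. The remainder is $O(K^{-6})$, since $\eta\le K^{-1/3}$ for large $K$. The polynomial acts on sine sums as a differential operator of order $40$ with coefficients $O(K)$. Thus $v(a,y)$ on the barrier and $\partial_xv(a,y)$ on the opening both have $H^2$ norm $O(K^{-4})$. Extend them to functions $u_0,u_1\in H^2(0,\pi)$ of comparable norm that vanish at $0$ and $\pi$. Subtract $\zeta(x)[u_0+(x-a)u_1]$ from $v$, where $\zeta$ is smooth, equal to one near $a$, and zero near $0$. The result satisfies all boundary conditions, lies in the domain of $H$, and still obeys Eq.~(\ref{quasi}). By the spectral theorem, its component outside $I(k)$ has norm $o(W)/(\kappa W)=o(1)$, and the same is true of $v$.

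Choose in each arc an orthonormal basis of the admissible $\gamma$. By Eq.~(\ref{gram}), the resulting functions $v$ have Gram matrix $1+O(1/K)$ in operator norm. They lie in the range of the projection $\Pi_B$ on the channels of $B$, and each has weight $1-o(1)$ in the window. Therefore
\be
\sum_{E_\nu\in I(k)}\|\Pi_B\psi_\nu\|^2\ge[1-o(1)]\sum_i\big[\mathcal N_B(-(i+1)\delta,\delta;k)-C\Lambda^2\big]\,.
\label{lower}
\ee
By Eqs.~(\ref{scales}) and (\ref{deficit}), the right side is at least $(1-2\kappa)aWw/(2\pi p)$, minus a nonnegative error whose mean over $\mathcal R$ is $o(Ww/K)$.

Define the angular distribution $\mu_\nu$ of a state by placing the weight of each channel $n<k_\nu$ at the angle $\theta=\arcsin(n/k_\nu)$. Let $\Theta$ be an interval with closure in $(0,\pi/2)$. Sum Eq.~(\ref{lower}) over the blocks $B(n_0)$ whose angles lie in $\Theta$ throughout the window. Each channel is counted at most $w$ times, and $\sum_{n_0}1/p_{n_0}\to|\Theta|$. Since $\kappa$ is arbitrary, the negative part of
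\be
Z(\Theta)=\frac{4\pi}{\mathcal AW}\sum_{E_\nu\in I(k)}\mu_\nu(\Theta)-\frac2\pi|\Theta|
\ee
has mean $o(1)$. On the other hand, Weyl's law gives $4\pi\overline N/(\mathcal AW)\to1$. Complete $\Theta$ to a partition of $(\kappa,\pi/2-\kappa)$ into three intervals. The sum of the three $Z$ is at most $4\pi N/(\mathcal AW)-1+4\kappa/\pi$. Their positive parts therefore have mean at most $4\kappa/\pi+o(1)$. Letting $\kappa\to0$ gives
\be
\overline{|Z(\Theta)|}\to0\,,
\label{iso}
\ee
so the momenta in almost every window are isotropic. The same inequality shows that the negative part of $4\pi N/(\mathcal AW)-1$ has mean $o(1)$. With Weyl's law, this proves the second statement of Eq.~(\ref{main}).

The fifth step adds information on position, following Marklof and Rudnick~\cite{Marklof}. Let $b$ be real, smooth and compactly supported in $\Omega$, and let $g(\theta)$ be smooth and compactly supported in $(0,\pi/2)$. Let $\hat g$ be the Fourier multiplier, in either $x$ or $y$, that takes the value $g(\theta)$ at the momenta $k_\nu(\pm\cos\theta,\pm\sin\theta)$. Then
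\be
\frac1{K^2}\sum_{k_\nu\le3K}\left|\mathcal A\,\langle b\psi_\nu,\hat g\,b\psi_\nu\rangle-\int_\Omega b^2\int g\,d\mu_\nu\right|\to0\,.
\label{pos}
\ee
We use two standard local facts~\cite{Zworski}. The Wigner functions of all states, with $\hbar=1/k_\nu$, converge on average to the normalized Liouville measure in the interior. Any limit of averaged Wigner functions of bounded local solutions of the Helmholtz equation is carried by unit momenta and is invariant under free motion.

If Eq.~(\ref{pos}) failed, then along a sequence of $K$ the difference would have one sign and stay away from zero for a positive fraction of the states. Average their Wigner functions and pass to a limit $m$. By the first fact, $m$ is bounded by a multiple of the Liouville measure and no mass escapes to the boundary. Unfold it by odd reflections onto the torus $(-a,a)\times(-\pi,\pi)$. Near each point other than the images of the tip, the reflected $\psi_\nu$ solves the Helmholtz equation, possibly after a change of sign on one side of $x=a$. This does not affect $m$, which gives no weight to that line. Rays through the tip form a null set. By the second fact, $m$ is thus invariant under the linear flow on the torus. That flow is ergodic in almost every direction, so $m$ is uniform in position. Finally, $\int g\,d\mu_\nu=\langle\psi_\nu,\hat g\psi_\nu\rangle$, with $\hat g$ acting in $y$ on the reflected function. Both terms in Eq.~(\ref{pos}) then have the same limiting average $\int b^2\int g\,dm$, which is a contradiction.

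In the mean over $k$, each state enters $W^{-1}\sum_{E_\nu\in I(k)}$ with weight $O(K^{-2})$. Equations (\ref{iso}) and (\ref{pos}) therefore combine to
\be
\overline{\Big|\frac{4\pi}W\sum_{E_\nu\in I(k)}\langle b\psi_\nu,\hat g\,b\psi_\nu\rangle-\int_\Omega b^2\;\frac2\pi\int_0^{\pi/2}g\,d\theta\Big|}\to0\,.
\label{bulk}
\ee
By uniform approximation with finitely many functions, $g$ may depend continuously on the bounded parameter $k_\nu\xi_0=k\xi_0+o(1)$.

The sixth step carries this result to the wall. Let $V(\xi,q)$ be the unitary Fourier transform in $s$ of $\chi\psi_\nu$. Write $q=k_\nu\sin\vartheta$ and $p=k_\nu\cos\vartheta$, so that $|\vartheta|$ equals $\theta$ or $\pi/2-\theta$, depending on the wall. Then $\partial_\xi^2V+p^2V$ is the transform of $2\chi'\partial_s\psi_\nu+\chi''\psi_\nu$, whose $L^2$ norm is $O(k_\nu)$. Let ${\rm cs}$ stand for $\sin$ at a Dirichlet segment and $\cos$ at a Neumann segment. Fix a small $\xi_1>0$. Variation of constants and the Cauchy--Schwarz inequality give, for $0\le\xi\le2\xi_1$,
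\be
V(\xi,q)=V_0(q)\,{\rm cs}(p\xi)+O(\sqrt{\xi_1})\,,
\label{ode}
\ee
where the error is measured in $L^2(dq)$ on $|\vartheta|\le\pi/2-\kappa$.

Take an even smooth cutoff $0\le\Xi(\vartheta)\le1$ supported in $\kappa<|\vartheta|<\pi/2-\kappa$, and equal to one for $2\kappa\le|\vartheta|\le\pi/2-2\kappa$. Take a smooth real $\beta(\xi)$ supported in $(\xi_1,2\xi_1)$ with $\int\beta^2d\xi=1$. Put $b=\beta\chi$ and $g=2\Xi^2\,{\rm cs}^2(p\xi_0)$. Since $\int\beta^2{\rm cs}^2(p\xi)\,d\xi\to1/2$ uniformly on the support of $\Xi$, Eq.~(\ref{ode}) gives
\begin{align}
\langle b\psi_\nu,\hat g\,b\psi_\nu\rangle^{1/2}
&\le[1+o(1)]\,\|\Xi\,V_0\,{\rm cs}(p\xi_0)\|+C\sqrt{\xi_1}\nonumber\\
&\le[1+o(1)]\,\|V(\xi_0,\cdot)\|+C\sqrt{\xi_1}\,.
\end{align}
The squares $\|V(\xi_0,\cdot)\|^2$ are exactly the terms of $F(k)$. Sum over the window with Minkowski's inequality, and use Eq.~(\ref{bulk}) and the level count. Let $K\to\infty$, then $\xi_1\to0$, then $\kappa\to0$. Because
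\be
\frac2\pi\int_0^{\pi/2}2\,{\rm cs}^2(k\xi_0\cos\vartheta)\,d\vartheta=1\mp{\rm J}_0(2k\xi_0)\,,
\ee
the negative part of $F-[1\mp{\rm J}_0(2k\xi_0)]$ tends to zero in measure. It is bounded by two, so its mean tends to zero.

It remains to exclude an excess. The mean $\overline F$ is the integral of a weight function of the energy against the spectral sum (\ref{hoer}). This weight is unimodal and of size $O(K^{-2})$. After integration by parts, the remainder in Eq.~(\ref{hoer}) contributes $O(1/K)$. The derivative of the main term with respect to $k^2$ is $[1\mp{\rm J}_0(2k\xi_0)]/4\pi$. Hence $F-[1\mp{\rm J}_0(2k\xi_0)]$ has mean $o(1)$. Its positive part then has mean $o(1)$ as well, which completes the proof of Eq.~(\ref{main}).

In summary, the plane wave law for Friedel oscillations in the barrier billiard does not require an average over the Thouless energy $E^{1/2}$. Almost every window of width $E^{1/5}(\ln E)^5$ already displays it, for each individual billiard and on each wall. The exponent arises from two competing demands. A block must contain many eigenphases in an arc, $w\delta\gg1$, and its transfer matrix must recur to within that arc, $(w/K)^{3/2}\ll\delta$. We do not claim that it is optimal. The statement is asymptotic, allows exceptional windows, and does not concern the mushroom billiard also studied in~\cite{Baecker}. Whether any diverging number of levels suffices in a given barrier billiard is not decided here.

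\end{document}
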